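# Flypes and the relations of Penner monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel and Reutenauer gave a presentation of the submonoid of $B_4$ generated by alternating half twists along the sides of a square. We give a presentation of the monoid generated by right Dehn twists along one multicurve and left Dehn twists along another, on any oriented surface of finite type and negative Euler characteristic. All relations come from commutations and from one kind of embedded configuration, which we call a flype. The monoid is right-angled if there is no flype, and is not finitely presented otherwise. We deduce a presentation for any two systems of arcs in any braid group $B_n$.

## 1. Introduction

Let $\sigma_1,\dots,\sigma_4\in B_4$ be the half twists along the sides of a square. Kassel and Reutenauer [KR, Theorem 2.2 and Corollary 2.3] proved that $a=\sigma_1$, $b=\sigma_2^{-1}$, $a'=\sigma_3$, $b'=\sigma_4^{-1}$ generate a copy of the special Sturmian monoid, with defining relations
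$$ab^ma'=a'b'^ma,\qquad ba^mb'=b'a'^mb\qquad(m\ge0).\tag{1}$$
In the branched double cover, this is one instance of the following construction of Penner [Pe].

Let $S$ be a connected oriented surface of finite type, with $\chi(S)<0$. Let $A$ and $B$ be finite families of essential simple closed curves, each consisting of disjoint, non-isotopic curves. Assume that the curves are in minimal position and that every curve of $C=A\sqcup B$ meets another one.

Let $t_c$ be the right Dehn twist along $c$ if $c\in A$, and the left Dehn twist if $c\in B$. For a word $w=c_1\cdots c_m$ put $t_w=t_{c_1}\cdots t_{c_m}$. These elements form the **Penner monoid** $M\subset\operatorname{Mod}(S)$.

Write $N(c)$ for the set of *neighbours* of $c$, that is, the other curves that meet it. Write $w\sim w'$ if two words differ by commutations of disjoint curves. We call $M$ *right-angled* if these commutations are defining relations.

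### Previous results

- The presentation (1) is deduced in [KR] from the presentation of the monoid of Sturmian morphisms [Lo, Theorem 2.3.14]. Lepšová, Pelantová and Starosta [LPS] found a faithful $3\times3$ representation of the monoid (1).
- Kassel [Ka], looking for higher analogues, showed that for $g\ge2$ the braids $\sigma_1,\sigma_{2g+1},\sigma_2^{-1},\sigma_4^{-1},\dots,\sigma_{2g}^{-1}$ generate a product of free monoids.
- Alekseev and Mamedov [AM] showed that $\sigma_1,\sigma_2^{-1},\dots,\sigma_{n-1}^{\pm1}$ generate a right-angled monoid in $B_n$. They use the flyping theorem of Menasco and Thistlethwaite [MT].
- Penner [Pe, Theorem 3.4] represents the abstract right-angled monoid faithfully by matrices acting on weights on $C$. This determines $M$ when different weights give different multicurves. That condition can fail when the complement of $C$ has square regions, as it does for (1).
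- Sufficiently high powers of the twists generate a right-angled Artin group [Ko], with effective bounds in [Se, Ru]. This does not determine the relations among the twists themselves.

To my knowledge, no presentation of a general Penner monoid was known, nor a criterion for it to be right-angled.

### New results

**Flypes.** An *$A$-flype* $(b,b';\alpha,\alpha')$ consists of distinct curves $b,b'\in B$ and $2k\ge2$ distinct curves of $A$, split as
$$\alpha=\{a_1,a_3,\dots,a_{2k-1}\},\qquad \alpha'=\{a_2,a_4,\dots,a_{2k}\},$$
with the following properties.

- Each $a_j$ meets each of $b,b'$ exactly once, and $b$, suitably oriented, meets them in the cyclic order $a_1,\dots,a_{2k}$.
- For each $j\in\mathbb Z/2k$, the arc of $b$ from $a_j$ to $a_{j+1}$ is a side of an unpunctured quadrilateral component of $S\setminus(b\cup b'\cup a_1\cup\dots\cup a_{2k})$, whose opposite side lies on $b'$.
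- This quadrilateral lies to the left of $b$ for odd $j$ and to the right for even $j$.

Thus a flype is a $2\times2k$ toral chessboard with holes in its black squares, embedded in $S$. Other curves may cross it. A *$B$-flype* is defined by exchanging $A$ with $B$ and left with right.

**Relations.** Let $w,w'$ contain each letter of $A$ equally often, and contain the same number of letters from $B$. List their $B$-letters in order as $b_1,\dots,b_m$ and $b'_1,\dots,b'_m$. For $a\in A$ put
$$z_i(a)=\#\{a\text{'s before }b_i\text{ in }w\}-\#\{a\text{'s before }b_i'\text{ in }w'\}.$$
We call $(w,w')$ an *$A$-relation* if each index $i$ is of one of two types:

- *trivial*: $b_i=b_i'$ and $z_i=0$ on $N(b_i)$;
- *flyped*: there is an $A$-flype $(b_i,b_i';\alpha,\alpha')$ with $z_i=1_\alpha-1_{\alpha'}$ on $N(b_i)$.

A set of disjoint curves also denotes the product of its letters. The basic example of an $A$-relation is then
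$$\alpha\, b^m\alpha'=\alpha'\,b'^m\alpha.\tag{2}$$
Write $w\approx_Aw'$ if $(w,w')$ becomes an $A$-relation after commutations in each word. Define $B$-relations and $\approx_B$ symmetrically.

Section 2 defines a multicurve $\mu(v)$ for each $v\in\mathbb Z_{>0}^C$, Penner's matrices $Q_w$, and a rational subspace $K\subset\mathbb R^C$.

**Theorem 1.** *The monoid $M$ is presented by the generators $C$, the commutations of disjoint curves, the $A$-relations and the $B$-relations. More precisely, fix any $v\in\mathbb Z_{>0}^C$. For words $w,w'$ the following are equivalent:*

1. *$t_w=t_{w'}$;*
2. *$t_w\mu(v)$ and $t_{w'}\mu(v)$ are isotopic;*
3. *$Q_wv-Q_{w'}v\in K$;*
4. *$w\approx_Aw''\approx_Bw'$ for some word $w''$.*

**Corollary 2.**

1. *If there is no flype, $M$ is right-angled. If there is a flype, $M$ is not finitely presented.*
2. *$M$ acts faithfully on the lattice $\mathbb Z^C/(K\cap\mathbb Z^C)$.*
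3. *The universal group of $M$ has a finite presentation, consisting of the commutations and one relation $\alpha b\alpha'=\alpha'b'\alpha$ for each flype of either type.*

In particular, $M$ is right-angled if no two curves meet exactly once, or if the intersection graph has no 4-cycle.

Flypes with $k\ge2$ are needed. Take a torus with two vertical and $2k\ge4$ horizontal curves, and puncture the black squares. It contains no flype with $k=1$, yet (2) holds with $|\alpha|=|\alpha'|=k$.

**Braids.** Consider a disc with $n\ge3$ marked points. Let $A,B$ now be two families of arcs joining distinct marked points. The arcs in each family are disjoint, endpoints included. We take the arcs to be geodesics for a hyperbolic metric with cone angle $\pi$ at the marked points. We assume they are distinct and that each meets another.

An *empty square* $(a,b,a',b')$ consists of four arcs forming the successive sides of an embedded quadrilateral with no marked point inside. They are listed counterclockwise if the first belongs to $A$, and clockwise if it belongs to $B$.

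**Theorem 3.** *The submonoid of $B_n$ generated by the right half twists along $A$ and the left half twists along $B$ is presented by the commutations of disjoint arcs and the relations*
$$a\,s\,a'=a'\,s'\,a.\tag{3}$$
*Here $(a,b,a',b')$ is an empty square, $s$ is a word in $b$ and in arcs disjoint from $a\cup a'$, and $s'$ is obtained from $s$ by replacing $b$ with $b'$.*

For the four sides of a square this is exactly (1). For a chain of arcs it gives the presentation of [AM]. The proofs use neither Sturmian words nor the flyping theorem for links.

## 2. Weights and levels

Reversing the orientation of $S$ exchanges the roles of $A$ and $B$. We use this symmetry throughout.

**Lemma 4.** *For an $A$-flype $(b,b';\alpha,\alpha')$ we have $t_\alpha(b)=t_{\alpha'}(b')$ and $N(b)=N(b')$. Also, $(b',b;\alpha',\alpha)$ is an $A$-flype.*

*Proof.* Let $\beta_j$ be the arc of $b$ from $a_j$ to $a_{j+1}$, and $\beta_j'$ the opposite side of its quadrilateral. Split $a_j$ into the arc $r_j$ that leaves $b$ to the right and ends on $b'$, and the arc $l_j$ that continues from $b'$ to $b$. For odd $j$, the quadrilaterals give homotopies
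$$l_j\beta_j\simeq\beta_j'l_{j+1},\qquad \beta_{j+1}r_{j+2}\simeq r_{j+1}\beta'_{j+1}.$$
Hence, as free loops,
$$t_\alpha(b)=\prod_{j\text{ odd}}l_j\beta_j\beta_{j+1}r_{j+2}\simeq\prod_{j\text{ odd}}\beta_j'l_{j+1}r_{j+1}\beta_{j+1}'=t_{\alpha'}(b').$$
Taking intersection numbers with curves of $A$ gives $N(b)=N(b')$. The last assertion holds because a quadrilateral to the right of $b$ lies to the left of $b'$. ∎

In particular $\approx_A$ and $\approx_B$ are symmetric.

### Penner's matrices

At each crossing, draw the $A$-curve horizontally and the $B$-curve vertically, respecting the orientation of $S$. For $x\in\mathbb Z_{>0}^C$, take $x_c$ parallel copies of each $c$. Resolve each crossing by joining left to top and bottom to right. The result is the multicurve $\mu(x)$.

Let $\Omega$ be the matrix of geometric intersection numbers of $C$, and let $e_c$ be the standard basis of $\mathbb R^C$. Put
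$$Q_cx=x+(\Omega x)_c\,e_c,\qquad Q_w=Q_{c_1}\cdots Q_{c_m}.$$
Twisting along $c$ adds one copy of $c$ for each strand that crosses it. This gives Penner's formula [Pe]:
$$t_w\,\mu(x)=\mu(Q_wx).$$

### The square complex

A *face* is a complementary component of a regular neighbourhood of $\bigcup C$. It is *square* if it is an unpunctured disc with four corners.

Following Thurston [Th], let $Z$ be the complex with one unit square for each crossing, having the curves as midlines. Each square has an $A$-label and a $B$-label. A vertex is *regular* if it corresponds to a square face, and *singular* otherwise. The complement $Z^\circ$ of the singular vertices is identified with $S$ minus its non-square faces.

The squares along a curve form a cylinder. **Each side of each cylinder contains a singular vertex.** Otherwise the faces along that side would form an annulus between two curves of the same family. These curves would have to coincide, and $S$ would be a closed torus.

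Let $\widetilde Z$ be built from two copies of each square, one for each choice of "up". Over $Z^\circ$ it is a double cover $\widetilde Z^\circ$, possibly disconnected, on which "up" and "right" are globally defined. Its involution $\iota$ rotates squares by $\pi$. Each cylinder has two distinct lifts, exchanged by $\iota$.

Orient the full preimage $\tilde c$ of each curve rightwards or upwards, and define
$$K=\Big\{\zeta\in\mathbb R^C:\ \sum_c\zeta_c[\tilde c]=0\text{ in }H_1(\widetilde Z^\circ;\mathbb R)\Big\}.$$

**Lemma 5.** *If $\mu(X)$ and $\mu(X')$ are isotopic in $S$, then $X-X'\in K$.*

*Proof.* The kernel of the closed form $\omega=dx+dy$ on $\widetilde Z^\circ$ descends to a line field $L$ on $Z^\circ$. For a curve $\gamma$ transverse to $L$, orient its preimage $\tilde\gamma$ so that $\omega>0$. The components of $\mu(X)$ can be drawn transverse to $L$, and their preimages have total class $\sum X_c[\tilde c]$. So it suffices to prove $[\tilde\gamma]=[\tilde\gamma']$ for simple closed curves $\gamma,\gamma'$ that are transverse to $L$ and isotopic in $S$.

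A non-square face $R$ with $k(R)$ corners has $\chi(R)-k(R)/4<0$, since there are no bigons. Let $E\subset S$ be a compact subsurface whose boundary lies in $Z^\circ$ and is piecewise transverse to $L$, with convex corners. The Poincaré–Hopf formula gives
$$\sum_{R\subset E}\big(\chi(R)-k(R)/4\big)=\chi(E)-m/2,$$
where $m$ counts the corners at which $L$ does not enter $E$.

Put $\gamma,\gamma'$ in general position. If they meet, they bound an innermost bigon $E$ [FM, Proposition 1.7]. The right side above is then nonnegative. So $E$ contains no non-square face, and $m=2$. We can therefore push $\gamma$ across $E$, within $Z^\circ$, to a curve that is still transverse to $L$ and meets $\gamma'$ fewer times.

Once the curves are disjoint they bound an annulus, since by the formula neither bounds a disc. The formula shows that this annulus lies in $Z^\circ$. Thus $\gamma,\gamma'$ are isotopic in $Z^\circ$. The lifted isotopy respects the chosen orientations, because $\omega$ is closed and has positive integral on every component. ∎

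### Levels

Fix $\zeta\in K$. The cycle $\sum\zeta_c\tilde c$ has zero intersection number with every edge path that is closed or has singular endpoints. Hence there is a unique function $\varphi$ on the vertices of $\widetilde Z$ such that:

- $\varphi=0$ at singular vertices;
- $\varphi$ increases by $\zeta_a$ along an edge going up across $a\in A$;
- $\varphi$ decreases by $\zeta_e$ along an edge going right across $e\in B$.

By uniqueness, $\varphi\circ\iota=-\varphi$. Going around the cylinders shows that $\Omega\zeta=0$. Thus each $Q_w$ fixes $K$ pointwise and induces an automorphism $\overline Q_w$ of $\mathbb R^C/K$. By Lemma 5, $\overline Q_w$ depends only on $t_w$.

Consider a horizontal cylinder of $\widetilde Z$ labelled $a$. Assign *levels* $\kappa$ to its vertical edges, and $\rho^-,\rho^+$ to its lower and upper sides, so that $\varphi=\rho^\pm-\kappa$ at the endpoints of each vertical edge. These levels are unique up to a common constant. Crossing a square with $B$-label $e$ rightwards adds $\zeta_e$ to $\kappa$, and $\rho^+-\rho^-=\zeta_a$. **An edge with singular lower (upper) endpoint has level $\rho^-$ (respectively $\rho^+$).**

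For a set $J$ of squares in the cylinder and a vector $X$, let $X(J)$ be the sum of $X$ over their $B$-labels, with multiplicity.

Choose a vertical edge $p$ with singular lower endpoint and a vertical edge $q$ with singular upper endpoint. Let $P$ be the run of squares from $p$ rightwards to $q$, and $\bar P$ the rest of the cylinder. For every such choice,
$$\zeta(P)=\zeta_a.\tag{4}$$

## 3. Finding a flype

A letter is *initial* in $w$ if it occurs before any of its neighbours does.

**Proposition 6.** *Let $v\in\mathbb Z_{>0}^C$. Let $w,w'$ be words, not both empty, with $Q_wv-Q_{w'}v\in K$. Suppose their sets $F,F'$ of initial letters are disjoint. Then the curves of $F\cup F'$ are pairwise disjoint. Moreover, possibly after exchanging $A$ and $B$, there is an $A$-flype*
$$\big(b,\,b';\ F\cap N(b),\ F'\cap N(b)\big)$$
*such that $w\sim Fbu_1$ and $w'\sim F'b'u_1'$ for some words $u_1,u_1'$.*

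By Lemma 4 the conclusion is symmetric in $w$ and $w'$.

We will use the following observation. Let $u=c_1\cdots c_m$ and $x=Q_uv$. Starting from $x$, apply $Q_{c_1}^{-1},Q_{c_2}^{-1},\dots$ in turn. The $t$-th step subtracts a number $s_t$ from the coordinate $c_t$. We call $s_t$ the *size* of this occurrence. It is the $\Omega$-weighted sum of the current coordinates of the neighbours of $c_t$. All coordinates stay positive, so
$$x_{c_t}>s_t\ge\sum_{d\notin\{c_1,\dots,c_{t-1}\}}\Omega_{c_td}\,x_d.\tag{5}$$
For the same reason, an occurrence has larger size than any later occurrence of a neighbour.

*Proof of Proposition 6.* Put
$$X=Q_wv,\qquad X'=Q_{w'}v,\qquad \zeta=X-X',\qquad y=\Omega X=\Omega X'.$$

### Step 1. The choice of $b$

If $c\in F$ and $d\in F'$ were neighbours, (5) would give $X_c>y_c\ge X'_d>y_d\ge X_c$. Two initial letters of the same word are not neighbours either. So the curves of $F\cup F'$ are disjoint.

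Write $w\sim Fu$ and $w'\sim F'u'$, and put $x=Q_uv$ and $x'=Q_{u'}v$. Then $x_c=X_c-y_c$ for $c\in F$, and $x_c=X_c$ otherwise. The same holds for $x',X',F'$. In a horizontal cylinder labelled $a$, equation (4) gives
$$X'_a=x_a+X(\bar P)+X'(P)\qquad\text{if }a\in F,\tag{6}$$
$$X_a=x'_a+X'(\bar P)+X(P)\qquad\text{if }a\in F'.\tag{7}$$

Let $a\in F\cap A$. By (6), $X'_a>x_a\ge v_a$, so $a$ occurs in $w'$. Since $a\notin F'$, a neighbour $d$ occurs before the first $a$. Neither letter lies in $F'$, so both occurrences lie in $u'$. If $s$ is the size of this occurrence of $d$, then (5) gives
$$y_a\ge X_d'>s\ge X_a'>x_a.\tag{8}$$
As $(\Omega x)_a=y_a$, it follows that $a$ is not initial in $u$. By symmetry, the corresponding statements hold for every letter of $F\cup F'$. In particular $u,u'$ are not both empty.

Let $Y$ be the largest size of an occurrence in $u$ or $u'$. An occurrence of size $Y$ is preceded by no neighbour in its word. By symmetry, assume that it lies in $u$ and that its letter $b$ lies in $B$.

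Then $b$ is initial in $u$, so $b\notin F$. Hence $b$ has a neighbour in $F$, and so $b\notin F'$. By (5) and (8),
$$(\Omega x)_b=Y<X_b,\qquad X'_a\le Y\quad(a\in F).\tag{9}$$
For $a\in F\cap N(b)$, (6) and (9) give $X(\bar P)<X_b$. So every $b$-square of that cylinder lies in $P$, and
$$X'_b<X'_a\le Y.\tag{10}$$
In particular $h:=X_b-X'_b$ is positive.

### Step 2. The rows along $b$

Fix a lift of the cylinder of $b$. Call its squares *base squares*, and number them upwards by $i\in\mathbb Z/n$. The *row* $R_i$ is the horizontal cylinder through the $i$-th base square, with that square distinguished. Different rows may have the same underlying cylinder. If $a_i$ is the label of $R_i$, then
$$\sum_{i=1}^n x_{a_i}=Y.\tag{11}$$
Call $R_i$ an *$F$-row* if $a_i\in F$, an *$F'$-row* if $a_i\in F'$, and *marked* in either case. There is at least one $F$-row.

Normalize the levels in each row so that its base square has left edge at level $0$ and right edge at level $h$. The upper level of $R_i$ is then the lower level of $R_{i+1}$. Write $\rho_i$ for the lower level of $R_i$.

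Let $J$ be a run of consecutive squares of $R_i$ containing the base square. Its *interior edges* are the vertical edges between successive squares of $J$. If their upper endpoints are regular, the squares directly above $J$ form a run in $R_{i+1}$ with the same $B$-labels and levels. We then say that $J$ *moves up*. Moving down is defined similarly. By Section 2:

> **(T)** $J$ moves up if no interior edge has level $\rho_{i+1}$. It moves down if no interior edge has level $\rho_i$.

Below, $\theta$ always avoids the finitely many levels. A square, read rightwards, or a row, read upwards, *rises through* $\theta$ if the level passes from below $\theta$ to above it. *Falling* is defined similarly. A square with $B$-label $c$, or a row labelled $c$, rises through a set of length at most $X_c$ and falls through a set of length at most $X'_c$.

### Step 3. The choice of $b'$

Let $D$ consist of $b$ and the $B$-labels of all squares of $F$-rows that fall through some $\theta\in(0,h)$. Every letter of $D$ has a neighbour in $F$, so $x'=X'$ on $D$.

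The letters of $F\cap N(b)$ occur in $u'$. So we may consider the first occurrence in $u'$ of a letter of $D\cup N(b)$. Let $s\le Y$ be its size.

*Claim: this letter is not in $N(b)$.*

Suppose it is $a_j$. By (5), $s<X'_{a_j}$, and $s$ is at least the total $X'$-weight of the squares of $R_j$ with labels in $D$.

If $R_j$ is an $F$-row, then for each $\theta\in(0,h)$ one of these squares falls through $\theta$. Including the base square gives $s\ge X'_b+h=X_b>Y$, a contradiction.

Otherwise, let $i<j<i^+$ index the nearest $F$-rows below and above $R_j$. Put
$$\lambda=\min(\rho_{i+1},\dots,\rho_j),\qquad \nu=\max(\rho_{j+1},\dots,\rho_{i^+}).$$
Let $\theta\in(0,h)$.

- If $\theta<\lambda$, take the run in $R_i$ from the base square leftwards to the first square that crosses $\theta$. That square falls through $\theta$. The interior edges lie below $\theta$, so by (T) the run moves up to $R_j$.
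- If $\theta>\nu$, take the run in $R_{i^+}$ from the base square rightwards to the first square that crosses $\theta$. Again that square falls through $\theta$. The interior edges lie above $\theta$, so the run moves down to $R_j$.

In both cases $R_j$ has a square with label in $D$ that falls through $\theta$. Hence
$$s\ge X_b-\max(\nu-\lambda,0).$$
Since $s<X_b$, we get $\nu>\lambda$.

Consider the consecutive rows from a place where $\lambda$ is attained to a place where $\nu$ is attained. They include $R_j$, contain no $F$-row, and have total $\zeta$-weight $\nu-\lambda$. On their labels $x=X=X'+\zeta$. So (11) gives
$$Y\ge X'_{a_j}+\nu-\lambda>s+\nu-\lambda\ge X_b,$$
contradicting (9). This proves the claim.

The letter is therefore some $b'\in D$, and no letter of $N(b)$ precedes it in $u'$. By (5),
$$\sum_{a\in N(b)}\Omega_{ab'}\,x'_a\le s,\qquad s<X'_{b'},\qquad s\le Y.\tag{12}$$
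By (10), $b'\neq b$. Thus $\zeta_{b'}<0$, and some $F$-row contains a $b'$-square.

### Step 4. From an $F$-row to an $F'$-row

A $b'$-square $\sigma$ in a row determines two runs. The *left run* goes from $\sigma$ rightwards to the base square. The *right run* goes from the base square rightwards to $\sigma$. Both include their end squares. Each vertical edge of the row is interior to exactly one of them.

*Claim: if $\sigma$ is any $b'$-square in an $F$-row $R_i$, then its left run moves up to an $F'$-row without entering an $F$-row.*

Put $a=a_i$. By (12) and (6),
$$X'_{b'}>X'_a>X(\bar P)+X'(P).\tag{13}$$
So $\sigma\in\bar P$, while the base square lies in $P$. Therefore the edge $p$, which has a singular lower endpoint, is interior to the left run. This applies to every $b'$-square in every $F$-row. Consequently a left run can never move up into an $F$-row.

If the claim fails, the left run stops in a row $R_j$ with $j\ge i$, and $R_{i+1},\dots,R_j$ are unmarked. By (T) it has an interior edge of level $\rho_{j+1}$. Let $r$ be the corresponding edge of $R_i$, and let $J$ be the run in $R_i$ from $p$ rightwards to $r$.

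The $b'$-squares followed through $R_i,\dots,R_j$ are consecutive in a vertical cylinder. They are distinct, since only the first has its $A$-label in $F$. So (12) gives
$$\begin{aligned}
s&\ge X'_a+\sum_{l=i+1}^jX'_{a_l}\ \ge\ X'_a+\rho_{i+1}-\rho_{j+1}\\
&=X_a-\big(\kappa(r)-\kappa(p)\big)\\
&>y_a-\zeta(J)\ =\ X(R_i\setminus J)+X'(J).
\end{aligned}$$
Both $p$ and $r$ are interior to the left run. So $J$ contains both $\sigma$ and the base square, or neither. The first case gives $s>X'_{b'}$, and the second gives $s>X_b>Y$. Both contradict (12), which proves the claim.

In particular, an $F'$-row exists.

### Step 5. A separating level

*Claim: there is $\theta\in(0,h)$ such that*

- *only $F$-rows rise through $\theta$;*
- *every $F'$-row falls through $\theta$, and its base square is its only square that rises through $\theta$.*

For each unmarked row, labelled $a$, discard the values through which it rises. They have length at most $X_a=x_a$.

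For each $F'$-row, labelled $a$, we have $X_a=x_a\le Y<X_b$. By (7) its base square lies in $\bar P$. Discard the values through which a square of $P$ rises or a square of $\bar P$ falls. The base square does not fall, so by (7) these values have length at most
$$X(P)+X'(\bar P)-X'_b<x_a-X'_b.$$

Since an $F'$-row exists, (11) bounds the total discarded length by $Y-X'_b<h$. Choose $\theta\in(0,h)$ that was not discarded.

In an $F'$-row $R_i$, the run $\bar P$ goes from level $\rho_{i+1}$ to level $\rho_i$. It rises through $\theta$ at the base square and never falls through $\theta$. So it rises through $\theta$ only once, and $\rho_{i+1}<\theta<\rho_i$. No square of $P$ rises through $\theta$. This proves the claim.

### Step 6. The curve $b'$ follows $b$ all the way round

Take a $b'$-square $\sigma$ in an $F$-row $R_i$. Since $\zeta_{b'}<0$, its left edge is above $\theta$ or its right edge is below $\theta$. Applying $\iota$ exchanges these two cases. Indeed, it replaces the chosen lift of $b$ by the other one, each level $\ell$ by $h-\ell$, and $\theta$ by $h-\theta$, and it preserves $D$ and the conclusions of Step 5. So assume that the left edge of $\sigma$ is above $\theta$.

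By Step 4 the left run moves up to an $F'$-row $R_j$. Consider the right run determined by the resulting $b'$-square. Its first and last interior edges are above $\theta$. No square between them rises through $\theta$, so all its interior edges are above $\theta$.

Let $R_{i^+}$ be the next $F$-row. By Step 5, $\rho_l<\theta$ for $j<l\le i^+$, and there is no $F'$-row strictly between $R_j$ and $R_{i^+}$. By (T) the right run moves up to $R_{i^+}$. We have reached a $b'$-square in the next $F$-row, with the same levels as $\sigma$.

Repeat until we return to $R_i$, at a $b'$-square $\sigma^*$ with the same levels as $\sigma$. Both squares lie in $\bar P$. If they were different, the squares of $\bar P$ between them would have total $\zeta$-weight $-\zeta_{b'}$. This would give $X(\bar P)\ge X_{b'}-\zeta_{b'}=X'_{b'}$, contradicting (13). So $\sigma^*=\sigma$.

We have obtained the following picture. The $F$-rows and $F'$-rows alternate. Each marked row is divided into two runs. One moves up to the next marked row, and the other moves down to the previous one. The run that moves up is the left run in an $F$-row and the right run in an $F'$-row. Applying $\iota$ gives a picture of the same form along the other lift of $b$.

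### Step 7. The configuration is embedded

In a marked row, an edge with singular lower endpoint must be interior to the run that moves up. So the following cylinders, up to the next marked one, are found by going straight up from that edge. They therefore depend only on the underlying cylinder. They do not depend on the base square or on the lift of $b$.

Suppose two marked rows $R_i,R_{i'}$, with $i\not\equiv i'\pmod n$, have the same label. Their cylinders are either equal or exchanged by $\iota$.

*Suppose they are equal.* Then the sequence of cylinders has period $i'-i$. Since $\sum_l\zeta_{a_l}=0$, the sequence $\rho_l$ has this period too. The cylinder of an $F'$-row then contains two different base squares with the same value of $\varphi$ at their lower left corners. They have the same levels in that row, so both rise through $\theta$. This contradicts Step 5.

*Suppose they are exchanged by $\iota$.* Comparing the two lifts of $b$ gives $R_{i'+l}=\iota R_{i-l}$, as cylinders, for all $l$. So the reflection $l\mapsto i+i'-l$ preserves the $F$-rows and the $F'$-rows. As these alternate, it fixes a marked row. The cylinder of that row is then $\iota$-invariant, which is impossible.

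Thus each curve of $(F\cup F')\cap N(b)$ meets $b$ exactly once. It follows that the $n$ successive $b'$-squares of Step 6 are distinct, and they form a whole lift of the cylinder of $b'$. Hence $\Omega_{ab'}=\Omega_{ab}$ for all $a\in A$.

Between consecutive marked rows, the moving run sweeps out a rectangle with no singular interior vertex. Cut it down to the midlines of its boundary squares. Its sides then lie on $b$, $b'$ and the two marked curves.

The interior of this rectangle meets no marked curve. It also misses $b$ and $b'$, since otherwise a marked curve would cross one of them twice. The rectangle therefore covers a complementary component of these curves. Its four corners are distinct crossings, so the degree is one. It lies to the left of $b$ after an $F$-row and to the right after an $F'$-row.

So $(b,b';F\cap N(b),F'\cap N(b))$ is an $A$-flype. Finally, $b$ is initial in $u$ by Step 1. The letter $b'$ is initial in $u'$ by Step 3, because $N(b')=N(b)$. ∎

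## 4. Proofs of Theorem 1 and Corollary 2

We use a standard fact: $w\sim w'$ if and only if the two words have the same projection to every pair of neighbours. It implies that $\sim$ is cancellative. It also implies that the two sides of an $A$-relation with only trivial indices differ by commutations.

**Lemma 7.**

1. *If $w\approx_Aw'$, then $cw\approx_Acw'$ for every letter $c$. The same holds for $\approx_B$.*
2. *If $a\in A$ and $w\approx_Bau'$, then $w\sim au$ for some $u$ with $u\approx_Bu'$.*
3. *Let $E,E'\subset A$, and let $(b,b';E\cap N(b),E'\cap N(b))$ be an $A$-flype. If $Eu\approx_AE'u'$, then $Ebu\approx_AE'b'u'$.*

*Proof.* Part 1 is immediate.

For part 2, choose representatives forming a $B$-relation. Let the first $a$ of the second word be its $i$-th $A$-letter. No neighbour precedes it, so $z_i\ge0$ on $N(a)$. Hence the index $i$ is trivial. The $i$-th $A$-letter of the first word is therefore also $a$, with no neighbour before it. Deleting these two occurrences leaves a $B$-relation.

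For part 3, choose representatives forming an $A$-relation. Move the first occurrences of the letters of $E$ and $E'$ to the fronts of their words. They pass no neighbours, so no $z_i$ changes on $N(b_i)=N(b'_i)$. Now insert $b$ after $E$ and $b'$ after $E'$. This adds one flyped index and leaves the others unchanged. ∎

*Proof of Theorem 1.* The implication (1)⇒(2) is trivial. The implication (2)⇒(3) follows from Penner's formula and Lemma 5.

**(4)⇒(1).** Let $G$ be the group with the presentation in Corollary 2(3). By Lemma 4, $c\mapsto t_c$ defines a homomorphism $G\to\operatorname{Mod}(S)$. It suffices to show that every $A$-relation $(w,w')$ holds in $G$.

Let $g_i$ be the product of the $A$-letters before $b_i$ in $w$, and let $g$ be the product of all its $A$-letters. Define $g_i',g'$ likewise. In $G$,
$$w=\Big(\prod_i g_ib_ig_i^{-1}\Big)g,\qquad w'=\Big(\prod_i g'_ib'_ig_i'^{-1}\Big)g'.$$
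We have $g=g'$. The condition on $z_i$ gives $g_ib_ig_i^{-1}=g'_ib'_ig_i'^{-1}$ for each $i$. So $w=w'$ in $G$.

**(3)⇒(4).** We induct on $|w|+|w'|$, the case of two empty words being trivial. If the words have a common initial letter, cancel it and use Lemma 7(1).

Otherwise apply Proposition 6. Statement (4) is unchanged by simultaneously exchanging $A$ with $B$ and $w$ with $w'$. So we may assume that the flype is an $A$-flype, with $w\sim Fbu_1$ and $w'\sim F'b'u'_1$.

By Lemma 4, $t_F(b)=t_{F'}(b')$. Since $t_F$ and $t_{F'}$ commute, this gives $t_{FbF'}=t_{F'b'F}$. Therefore
$$\overline Q_F\overline Q_b\overline Q_F^{-1}=\overline Q_{F'}\overline Q_{b'}\overline Q_{F'}^{-1}.$$
Cancelling this automorphism shows that $(Fu_1,F'u_1')$ satisfies (3). By induction,
$$Fu_1\approx_Aw_0\approx_BF'u_1'$$
for some word $w_0$.

Split $F=F_AF_B$ and $F'=F'_AF'_B$ into their $A$- and $B$-parts. By Lemma 7(2), $w_0\sim F'_Au_0$ with $u_0\approx_BF'_Bu'_1$. Parts 3 and 1 of that lemma now give
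$$w\sim F_A\,b\,F_Bu_1\ \approx_A\ F'_A\,b'\,u_0\ \approx_B\ F'_A\,b'\,F'_Bu'_1\sim w'.\qquad∎$$

*Proof of Corollary 2.* Part 2 follows from (3)⇒(1). Part 3 follows because all relations of $M$ hold in $G$, and the defining relations of $G$ hold in $M$.

If there is no flype, all indices are trivial, so $M$ is right-angled.

Now suppose there is a flype $(b,b';\alpha,\alpha')$. At a flyped index of any relation, $z_i$ takes both signs, while the total letter counts agree. So each side contains an occurrence with a neighbour before it and a neighbour after it. By Theorem 1, a word without such an occurrence is equal in $M$ only to its own rearrangements by commutations.

Suppose $M$ were finitely presented. It would then have a finite presentation on the generators $C$, with all relation words of length at most some $m\ge1$. A word obtained from $\alpha b^m\alpha'$ by commutations only has the letters of $\alpha$ and of $\alpha'$ reordered. None of its factors of length at most $m$ contains an occurrence with neighbours on both sides. So the finite presentation can change it only by commutations. This contradicts (2). ∎

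## 5. Proof of Theorem 3

Let $S$ be the double cover of the disc branched over the marked points. The arcs lift to distinct essential simple closed geodesics, which are in minimal position. By the Birman–Hilden theorem [BH; FM, §9.4], lifting embeds $B_n$ in $\operatorname{Mod}(S)$ and sends half twists to Dehn twists. So Theorem 1 applies.

**Flypes are empty squares.** Two lifts meet exactly once if and only if the arcs share one endpoint and no other point. An arc has two endpoints, and arcs in one family are disjoint. Hence every flype has $k=1$.

At a corner of the flype, the covering involution is a rotation by $\pi$, so it exchanges the two quadrilaterals. They therefore project to an empty square. Conversely, an empty square $(a,b,a',b')$ lifts to a flype $(b,b';\{a\},\{a'\})$.

The same quadrilateral also gives a flype of the other type, so $N(a)=N(a')$. The relations (3) are thus $A$- or $B$-relations. Moreover, the endpoints of any side determine the square. So, up to the symmetry of Lemma 4, only one flype has $a$ or $a'$ in $\alpha\cup\alpha'$.

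**The relations (3) suffice.** Let $(w,w')$ be an $A$-relation. We induct on its number of flyped indices. If there are none, $w\sim w'$.

Otherwise, take a square $(a,b,a',b')$ used at a flyped index. Call an index $l$ *relevant* if $b_l\in N(a)$. At relevant indices,
$$(z_l(a),z_l(a'))\in\{(0,0),\ (1,-1),\ (-1,1)\},$$
and the value $(1,-1)$ forces $(b_l,b'_l)=(b,b')$. The relevant occurrences cut both words into corresponding gaps.

Let $i$ be the first relevant index with a nonzero value. Renaming the square if necessary, assume this value is $(1,-1)$. In the gap before $i$, the word $w$ contains an $a$ and the word $w'$ contains an $a'$.

Let $j\ge i$ be the first relevant index whose following gap contains $a$ or $a'$ in either word. It exists because the total counts agree. In that gap, $w$ contains an $a'$ or $w'$ contains an $a$. Otherwise $z(a)-z(a')$ would exceed $2$ at the end of the gap.

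In the first case, commutations produce a factor $asa'$ of $w$, with $s$ running from $b_i$ to $b_j$. Replace it by $a's'a$. In the second case, make the reverse replacement in $w'$. Either way, the relevant indices from $i$ to $j$ become trivial, and the conditions at the other indices are unchanged. This completes the induction. The same argument treats $B$-relations. ∎

**Examples.** For even $n\ge6$, the alternating half twists $\sigma_1,\sigma_2^{-1},\dots,\sigma_{n-1},\sigma_n^{-1}$ along the sides of an $n$-gon generate a right-angled monoid. The monoid of [KR] is therefore the only member of this cyclic family with further relations.

If an arc $c\in A$ crosses an empty square through the sides $b$ and $b'$, then $abcba'=a'b'cb'a$. No commutation and no relation of the form (1) applies to the left side. So the general words $s$ in (3) are needed.
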